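\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Ysmall}{\calY_{\mathrm{small}}}
\newcommand{\DI}{\Delta I}
\newcommand{\DIstar}{\Delta I^{\ast}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}

\begin{document}

\title{A Short Proof that Greedy-Merge Degrading\\ has Optimal Power-Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel with $q$ input letters and $n$ output letters has two output letters that can be merged at a cost of $O(n^{-(q+1)/(q-1)})$ in mutual information. This theorem of Kartowsky and Tal implies that greedy-merge degrading has the optimal power-law. We prove it using one scalar inequality and one comparison of Euclidean volumes. The proof covers every $q$ and every input distribution. It also lowers the constant for every $q$, replacing one that grows like $q^2$ by one that never exceeds $1024$.
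\end{abstract}

\section{Introduction}
A channel whose output alphabet is too large to work with must be quantized. This happens in receivers, and also in the construction of polar codes~\cite{Arikan,TalVardy}, where the alphabets grow exponentially with the code length. The price is a drop in mutual information. Let $\DIstar$ be the least drop with which the output alphabet can be cut down to $L$ letters.

Kartowsky and Tal~\cite{KT,KTlong} proved that $\DIstar=O(L^{-2/(q-1)})$ for channels with $q$ input letters, and that the greedy-merge algorithm~\cite{TalVardy,Gulcu} achieves this bound. By~\cite{Tal}, the exponent cannot be improved. Their key theorem bounds the cost of a single merger. Its proof measures closeness by a function that violates the triangle inequality. It therefore passes from ``spheres'' to boxes to quadrants, sorts the letters by their most likely input, and weights the quadrants by a density.

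Ordentlich and Tal~\cite[Appendix]{OT} simplified that argument for $q=2$. For general $q$, the power-law for $\DIstar$ can also be reached by a reduction to the binary case~\cite{Bhatt}, \cite[Section~VI]{OT}. That route analyzes a different algorithm, and so does not give the theorem on greedy-merge.

Here we prove the theorem for all $q$, explicit constant included, by representing each output letter by the square root of its posterior vector. This is a point on the unit sphere, and the cost of a merger is controlled by the Euclidean distance between two such points. Ordinary balls can then be packed, with ordinary volume.

The ingredients are familiar, and the contribution lies in combining them. The cost of a merger is a weighted Jensen--Shannon divergence~\cite{Slonim}. Comparisons of the Jensen--Shannon, $\chi^2$-type and Hellinger divergences are classical (see~\cite{Topsoe} for equal weights), and the Hellinger distance serves as a metric stand-in for relative entropy in clustering~\cite{CM}. The volume bound on packings is standard. The plan of packing only the letters of small probability is taken from~\cite{Gulcu,KT}. Square roots also occur in~\cite{KT}, as a change of variables for evaluating a weight integral.

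\section{Preliminaries}
Let $W:\calX\to\calY$ be a discrete memoryless channel (DMC) with finite alphabets, and put
\[
q\triangleq|\calX|\geq 2\;,\qquad n\triangleq|\calY|\;.
\]
Fix an arbitrary input distribution, and let $X$ and $Y$ be the input and the output. We write $\pi(y)$ for the probability of $Y=y$, and $W(x|y)$ for the posterior probability of $X=x$ given $Y=y$. A letter with $\pi(y)=0$ can be merged with any other letter at no cost, so we assume $\pi(y)>0$ for all $y$. Logarithms are natural, and $0\log 0=0$. With $\eta(p)\triangleq-p\log p$,
\begin{equation}
\label{eq:MI}
I(W)\triangleq I(X;Y)=H(X)-\sum_{y\in\calY}\pi(y)\sum_{x\in\calX}\eta(W(x|y))\;.
\end{equation}

A channel $Q:\calX\to\calZ$ is \emph{degraded} with respect to $W$ if it is $W$ followed by some channel from $\calY$ to $\calZ$. The \emph{optimal degrading loss} $\DIstar$ is the minimum of $I(W)-I(Q)$ over all such $Q$ with $|\calZ|\leq L$.

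To \emph{merge} distinct letters $y_a,y_b\in\calY$ is to output one new letter in place of either of them, leaving the other letters as they are. This yields a degraded channel $Q$, at a \emph{cost} $\DI\triangleq I(W)-I(Q)$. \emph{Greedy-merge} repeatedly performs a cheapest merger, until at most $L$ letters remain.

\section{Main result}
Theorem~1 of~\cite{KT} asserts that if $n>2q$, then some merger has $\DI\leq\mu(q)\cdot n^{-\frac{q+1}{q-1}}$, where
\[
\mu(q)\triangleq\frac{\pi q}{\Bigl(\sqrt{1+\frac{1}{2(q-1)}}-1\Bigr)^2}
\left(\frac{2q}{\Gamma\bigl(1+\frac{q-1}{2}\bigr)}\right)^{\frac{2}{q-1}} .
\]
The following theorem contains that statement.

\begin{theorem}
\label{thm:pair}
For every DMC with $q\geq2$ input letters and $n\geq 2$ output letters, and every input distribution, some two output letters can be merged at a cost
\begin{equation}
\label{eq:main}
\DI\leq\kappa(q)\cdot n^{-\frac{q+1}{q-1}}\;,
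\qquad \kappa(q)\triangleq 64\cdot 4^{\frac{2}{q-1}}\;.
\end{equation}
Moreover, $\kappa(q)<\mu(q)$.
\end{theorem}

Summing over the iterations, as in~\cite{KT}, gives the bound on greedy-merge.

\begin{corollary}
\label{cor:greedy}
For every integer $L\geq1$, the total loss of greedy-merge, and hence also $\DIstar$, is at most
\[
\frac{q-1}{2}\,\kappa(q)\cdot L^{-\frac{2}{q-1}}\;.
\]
\end{corollary}
\begin{proof}
Nothing is lost if $n\leq L$. Otherwise, the algorithm performs one merger at each alphabet size $\ell=n,\ldots,L+1$. By Theorem~\ref{thm:pair}, the costs add up to at most
\begin{align*}
\kappa(q)\sum_{\ell=L+1}^{n}\ell^{-\frac{q+1}{q-1}}
&\leq\kappa(q)\int_L^\infty \ell^{-\frac{q+1}{q-1}}\,\mathrm{d}\ell\\
&=\frac{q-1}{2}\,\kappa(q)\cdot L^{-\frac{2}{q-1}}\;.\qedhere
\end{align*}
\end{proof}

For large $q$ the constant in Corollary~\ref{cor:greedy} is about $32q$. The corresponding constant in~\cite{KT} is $\frac{q-1}{2}\mu(q)\approx16\pi e q^3$. For $q=2$, we claim no improvement on the constants of~\cite{OT}.

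As in~\cite{KT}, optimality of the exponent comes from~\cite[Theorem~2]{Tal}. It states that for all $q$ and $L$, the supremum of $\DIstar$ over channels with $q$ input letters and over input distributions is at least
\[
\frac{q-1}{2(q+1)}\,\bigl(\sigma_{q-1}\,(q-1)!\bigr)^{-\frac{2}{q-1}}\cdot L^{-\frac{2}{q-1}}\;,
\]
where $\sigma_{q-1}$ is the volume of the unit ball in $\mathbb{R}^{q-1}$. This lower bound is not used in our proofs.

\section{Proof of Theorem~\ref{thm:pair}}
Associate with each $y\in\calY$ the vector
\[
\bfu(y)\triangleq\Bigl(\sqrt{W(x|y)}\Bigr)_{x\in\calX}\in\mathbb{R}^q\;.
\]
Since posterior probabilities sum to one, its Euclidean norm is $\|\bfu(y)\|=1$. We show that letters with close vectors are cheap to merge, and that among many unit vectors two are close.

\subsection{The Hellinger distance}

\begin{lemma}
\label{lem:cost}
The cost of merging $y_a$ and $y_b$ satisfies
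\[
\DI\leq\bigl(\pi(y_a)+\pi(y_b)\bigr)\cdot\|\bfu(y_a)-\bfu(y_b)\|^2\;.
\]
\end{lemma}
\begin{proof}
The new letter has probability $\pi_{ab}\triangleq\pi(y_a)+\pi(y_b)$. Let $s=\pi(y_a)/\pi_{ab}$ and $t=\pi(y_b)/\pi_{ab}$, so that $s+t=1$. Fix $x\in\calX$, and write $\alpha=W(x|y_a)$ and $\beta=W(x|y_b)$. The posterior probability of $x$ given the new letter is $\gamma=s\alpha+t\beta$. By~\eqref{eq:MI}, $\DI$ is $\pi_{ab}$ times the sum over $x$ of
\[
\delta_x\triangleq\eta(\gamma)-s\,\eta(\alpha)-t\,\eta(\beta)\;.
\]
It thus suffices to show that $\delta_x\leq(\sqrt{\alpha}-\sqrt{\beta})^2$. Both sides vanish if $\gamma=0$. If $\gamma>0$, then
\begin{align*}
\delta_x&=s\alpha\log\frac{\alpha}{\gamma}+t\beta\log\frac{\beta}{\gamma}
\stackrel{(a)}{\leq}\frac{s\alpha^2+t\beta^2}{\gamma}-\gamma\\
&=\frac{st(\alpha-\beta)^2}{\gamma}
\stackrel{(b)}{\leq}\bigl(\sqrt{\alpha}-\sqrt{\beta}\bigr)^2\;.
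\end{align*}
Here $(a)$ is $\log z\leq z-1$, and $(b)$ holds because
\[
\gamma-st\bigl(\sqrt{\alpha}+\sqrt{\beta}\bigr)^2
=\bigl(s\sqrt{\alpha}-t\sqrt{\beta}\bigr)^2\geq0\;.\qedhere
\]
\end{proof}

\subsection{Sphere-packing}

\begin{lemma}
\label{lem:packing}
In any list of $m\geq2$ unit vectors in $\mathbb{R}^q$, some two are at distance at most $4\,(2/m)^{\frac{1}{q-1}}$.
\end{lemma}
\begin{proof}
Let $2r$ be the least distance between two entries of the list. Then $r\leq1$, and we may assume $r>0$. The $m$ open balls of radius $r$ centered at the vectors are disjoint, and lie in the shell $\{\bfv:1-r\leq\|\bfv\|\leq1+r\}$. Comparing volumes gives
\[
m\,r^q\leq(1+r)^q-(1-r)^q=2\sum_{j\text{ odd}}\binom{q}{j}r^j\leq2^q\,r\;,
\]
since $r^j\leq r$ and the binomial coefficients with odd $j$ sum to $2^{q-1}$. Hence $(r/2)^{q-1}\leq2/m$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
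Fewer than $n/2$ letters can have probability above $2/n$. So the set $\Ysmall\triangleq\{y\in\calY:\pi(y)\leq2/n\}$ has $m>n/2$ elements, and in particular $m\geq2$. By Lemma~\ref{lem:packing}, it contains distinct letters $y_a,y_b$ with
\[
\|\bfu(y_a)-\bfu(y_b)\|\leq4\,(4/n)^{\frac{1}{q-1}}\;.
\]
By Lemma~\ref{lem:cost}, merging them costs
\[
\DI\leq\frac{4}{n}\cdot16\left(\frac{4}{n}\right)^{\frac{2}{q-1}}
=\kappa(q)\cdot n^{-\frac{q+1}{q-1}}\;,
\]
which is~\eqref{eq:main}.

To compare the constants, put $d=q-1\geq1$. We have $\sqrt{1+\frac{1}{2d}}-1\leq\frac{1}{4d}$. Also, convexity of $\Gamma$ on $[1,1+d]$ gives $\Gamma(1+\frac d2)\leq\frac{1+d!}{2}\leq d^d$. Therefore, as $q\geq2$,
\[
\mu(q)\geq16\pi q\,d^2\left(\frac{2q}{d^d}\right)^{\frac2d}
\geq32\pi\cdot4^{\frac2d}>\kappa(q)\;.\qedhere
\]
\end{proof}

\end{document}
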